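# An Optimal Algorithm for the Geodesic Voronoi Diagram of Points in a Polygon with Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $m$ additively weighted point sites in a polygon with $n$ vertices and $h$ holes. Their *geodesic Voronoi diagram* assigns each point of the polygon to the site that is nearest by weight plus shortest-path length. Constructing it requires $\Omega\big(n+(m+h)\log(m+h)\big)$ time. Matching algorithms were known for unweighted sites in a simple polygon and for a single site, while the best general bound was $O\big((n+m)\log(n+m)\big)$. We give a deterministic algorithm that matches the lower bound for all $n$, $m$ and $h$. For weighted sites, the bound is new even in a simple polygon. The main idea is to group shortest paths by direction, so that a wavefront never has to be copied.

## 1 Introduction

The *geodesic Voronoi diagram* of $m$ sites in a polygon with $n$ vertices and $h$ holes partitions the polygon according to the nearest site, where distance is measured along paths inside the polygon. A site may carry a weight that is added to all its distances. In the *augmented* diagram, each cell is refined according to the last vertex of the shortest path. The augmented diagram has size $O(n+m)$. In the algebraic computation tree model, its construction takes $\Omega(m\log m)$ time already in a triangle, and $\Omega(h\log h)$ time already for one site (see [18]). Hence $\Omega\big(n+(m+h)\log(m+h)\big)$ is a lower bound.

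For unweighted sites in a simple polygon, Aronov [1] gave the first near-linear algorithm, and Papadopoulou and Lee [16] achieved $O\big((n+m)\log(n+m)\big)$ time by merging the results of two sweeps. Oh and Ahn [15] obtained $O(n+m\log m\log^2n)$ time. Liu [13] improved this to $O\big(n+m(\log m+\log^2n)\big)$, and Oh [14] then reached the optimal $O(n+m\log m)$. Very recently, Brewer and Wang [2] obtained Liu's bound for weighted sites, as a consequence of an implicit construction.

For a polygon with holes, the continuous Dijkstra algorithm of Hershberger and Suri [9] takes $O\big((n+m)\log(n+m)\big)$ time, with or without weights. To our knowledge, this is still the best general bound. For a single site, Wang [18] achieved $O(n+h\log h)$ time in a triangulated polygon, and Chan [4] recently showed how to triangulate within that bound.

Two difficulties separate these methods from a general optimal bound. The sweeps for a simple polygon rely on the dual of a triangulation being a tree, and with holes the wavefronts depend on one another cyclically. Continuous Dijkstra breaks the cycles, but it sends copies of a wavefront through overlapping regions and needs a delicate global charging argument. In both settings, moreover, we cannot afford logarithmic time per polygon vertex.

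### 1.1 Our contribution

We construct the augmented diagram of weighted sites in $O\big(n+(m+h)\log(m+h)\big)$ time. This contains the bounds of Oh and of Wang as special cases, and it removes the $\log^2 n$ term for weighted sites in a simple polygon. For $m=h=n/\log n$, for example, the time drops from $O(n\log n)$ to $O(n)$. Our proof does not invoke the algorithms of [9], [14] or [18].

First, we divide shortest paths into four classes of directions, and each class gets its own family of *parallel*, well-separated segments. A wavefront stops at every segment of its class, is cut into disjoint parts, and moves on. Since nothing is copied, each event is paid for by the part of a wavefront that it destroys.

Second, we cut the polygon and the wavefronts into parts of logarithmic size. A Voronoi vertex can then be found by a linear scan, and a search in a wavefront needs only a constant number of scans. We thus bypass the question in [13] of computing an arbitrary Voronoi vertex in $O(\log n)$ time; we do not answer it.

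Finally, once the distances to a sparse set of vertices are known, the cyclic dependence disappears. One sweep to the right and one to the left produce two subdivisions, which merge into the diagram in linear time.

Several ingredients come from earlier work. Processing well-separated segments in Dijkstra order is the idea of Hershberger and Suri [9]. Reducing the polygon to convex chains, and treating a chain as a whole, follows Kapoor, Maheshwari and Mitchell [11] and Wang [18]. Cones of directions were used for approximate shortest paths by Clarkson [5]. The two subdivisions follow Papadopoulou and Lee [16], the lazy maintenance of Voronoi edges follows Liu [13], and merging along spokes goes back to Kirkpatrick [12].

Section 2 decomposes the polygon, and Section 3 outlines the algorithm. Sections 4 and 5 develop wavefronts and their operations. Section 6 computes the distances, and Section 7 builds the diagram.

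## 2 Preliminaries

### 2.1 Geodesic Voronoi diagrams

Let $P$ be a closed polygon with $n$ vertices and $h\ge0$ holes. Let $S$ be a set of $m\ge1$ sites in its interior, with real weights $w(s)$. Vertices and sites are the *input points*. For $q\in P$, let $d(q)$ be the minimum of $w(s)+|\pi|$ over all sites $s$ and all paths $\pi$ in $P$ from $s$ to $q$. A minimizing path is *optimal*, and its *anchor* is its last input point before $q$. The augmented diagram $\mathrm{Vor}^*_P(S)$ subdivides $P$ according to the anchor. Each anchor has one star-shaped face, so Euler's formula bounds the size by $O(n+m)$.

We work on a real RAM with square roots and without the floor function. As in [13, 18], we assume general position: no three input points are collinear, every input point has exactly one optimal path, and no point has more than three. The coordinate axes and the auxiliary segments of Section 6 are taken to be generic, which symbolic perturbation ensures.

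We use three elementary facts.

- **(F1)** Two optimal paths to one point arrive in different directions. Otherwise an input point would have two optimal paths.
- **(F2)** No optimal path continues through an interior point of $P$ that has two optimal paths. Otherwise (F1) would give a shortcut.
- **(F3)** An optimal path meets every segment contained in $P$ in a connected set.

Throughout, let
$$L=\lceil\log_2(n+m)\rceil,\qquad K=m+h+\lceil n/L\rceil .$$
By distinguishing $m+h\le\sqrt n$ from $m+h>\sqrt n$, we get $KL=O\big(n+(m+h)\log(m+h)\big)$. Our goal is therefore $O(KL)$ time.

### 2.2 Rooms

The *chord* of an input point is the maximal vertical segment in $P$ through it. The chords cut $P$ into trapezoids. Chan's algorithm [4] computes the chords of the vertices in $O(n+h\log h)$ deterministic time. Point location [6] and sorting add those of the sites in $O(n+mL)$ time. Let $G$ be the graph with a node for each input point and an edge for each trapezoid. It has maximum degree three and $h$ independent cycles.

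Root a spanning tree of $G$ at a site, and *mark* the following nodes:

1. the sites and the endpoints of the $h$ non-tree edges;
2. $O((n+m)/L)$ non-leaf nodes whose removal leaves subtrees of at most $L$ nodes;
3. every node at which three branches of the tree contain marked nodes.

The marked chords cut $P$ into $O(K)$ *rooms*. Each room is a tree of $O(L)$ trapezoids with one or two *doors*, which are its sides on marked chords. In a room with two doors, the path of trapezoids between them is the *spine*. A node inside the spine is a *turn* if its two spine trapezoids lie on the same side of its chord. Behind that chord hangs a subtree without sites.

We also mark the first and the last turn of every spine, and we refine the rooms accordingly. There are still $O(K)$ marked nodes. A two-door room is now either *monotone*, meaning that it has no turn, or *twisted*. A twisted room lies between two marked turns, its *end turns*.

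### 2.3 The ocean

In a monotone room, join the lower endpoints of the doors by a shortest path, and do the same for the upper endpoints. This takes linear time [8]. Either the two paths are disjoint convex chains bounding an *hourglass*, or they share a subpath and bound two *funnels* with convex sides. A shortest path between the doors lies in the hourglass, or in the funnels and the shared subpath [7].

The *ocean* $M$ is the union of all hourglasses and funnels. The *links* are the shared subpaths of positive length and, for each twisted room, the shortest path in it between its end turns.

Let $V$ consist of the marked nodes, the door endpoints, the funnel apexes, and the vertices at which the direction of a convex chain passes a multiple of $45^\circ$. Then $|V|=O(K)$. The set $V$ cuts the boundary of $M$ into $O(K)$ *walls*. Each wall has $O(L)$ edges, and $O(1)$ walls meet at a point.

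**Lemma 1.** An optimal path to a marked node is a concatenation of links and of paths in $M$ between points of $V$. Each of the latter has all its directions in one closed quadrant.

*Proof.* By (F3), the path runs from one door to the other in every room that it enters. It can pass between the two spine trapezoids of a turn only through the turn itself. Hence it crosses a twisted room along the link, and it stays within $M$ and the links.

Cut the path at the points of $V$. A part in $M$ bends only at inner vertices of walls, and it is tangent to the wall there. The two directions at a bend therefore lie between those of two consecutive wall edges, and so in one open quadrant. ∎

## 3 Overview of the algorithm

The algorithm has four steps.

1. Build the rooms, the ocean and the links in $O(KL)$ time (Section 2).
2. Compute $d(v)$ for every marked node $v$ in $O(KL)$ time (Section 6).
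3. Construct two subdivisions $\mathcal{SD}^+$ and $\mathcal{SD}^-$ in $O(KL)$ time (Section 7.1).
4. Merge them into $\mathrm{Vor}^*_P(S)$ in $O(n+m)$ time (Section 7.2).

These bounds give our main result.

**Theorem 2.** The augmented geodesic Voronoi diagram of $m$ additively weighted sites in a polygon with $n$ vertices and $h$ holes can be constructed deterministically in the optimal time $O\big(n+(m+h)\log(m+h)\big)$. Apart from the call to the algorithm of [4], the space is $O(n+m)$.

## 4 Wavefront structure

### 4.1 Formal definition

A *wavefront* on a vertical segment $e$ is a continuous function $F\colon e\to\mathbb R$ together with a partition of $e$ into intervals of positive length, called *wavelets*. We require the following.

- $F$ consists of finitely many *arcs* $y\mapsto w_a+|ay|$, where the anchor $a$ is on or to the left of the line through $e$. In particular, $F$ is 1-Lipschitz.
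- $F$ is convex on each wavelet.
- At each *joint* $p$ between two wavelets, the derivatives from below and from above satisfy
$$F'_-(p)\ge F'_+(p),\qquad F'_-(p)>-1,\qquad F'_+(p)<1.\tag{J}$$

If $e$ is a point, a wavefront is just a number, regarded as one wavelet.

Wavefronts move through *sweep trees*. A sweep tree is a rooted tree of trapezoids with vertical left and right sides. Its *entrance* is a segment on the left side of the root. The right side of each trapezoid contains $O(1)$ interior-disjoint segments. Each of them is either a *window*, which has positive length and lies on the left side of a child, or an *exit*. Different branches may overlap in the plane. A *section* is the entrance, a window, an exit, or a vertical cross-section of a trapezoid other than its left side.

Given a wavefront $F$ on the entrance, let $\Phi(q)$ be the minimum, over entrance points $y$, of $F(y)$ plus the distance from $y$ to $q$ in the tree. To *propagate* $F$ is to compute $\Phi$ on the exits.

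### 4.2 Evolution of a wavefront

For a wavelet $I$ and a point $q$ strictly to its right, put
$$g_I(q)=\min_{y\in I}\,\big(F(y)+|yq|\big).$$
The minimizer is unique, and we call it the *foot* of $q$. The function $g_I$ is convex and $C^1$, and its gradient is the unit vector from the foot to $q$. Its domain is divided by non-crossing rays into wedges with a fixed anchor. There is at most one wedge for each arc, kink and endpoint of $I$.

**Lemma 3.** If $I$ lies below $J$, then $g_I-g_J$ is strictly increasing upward on every vertical line to their right.

*Proof.* Let $\theta_I$ and $\theta_J$ be the angles of inclination of the segments from the two feet to $q$. The derivative is $\sin\theta_I-\sin\theta_J\ge0$. It vanishes only if both feet are the same joint $p$. In that case $F'_-(p)\le\sin\theta_I\le F'_+(p)$, which by (J) holds for at most one point of the line. ∎

In the first trapezoid, $\Phi=\min_I g_I$. By Lemma 3, the sets $\{g_I=\Phi\}$ on a section are intervals in the original order. Those of positive length are the *descendants* of the wavelets, and we say that these wavelets *survive*. The descendants form a wavefront: (J) holds because every $g_I$ is $C^1$ with slope in $(-1,1)$.

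Lemma 3 and (J) also show that the joints move continuously from their initial positions. A wavelet that has shrunk to a point never returns, since a prefix of a minimizing segment is minimizing. On the right side of the trapezoid we restrict the wavefront to each window and continue. This defines the *evolution* of $F$ in the tree.

**Lemma 4.**

(a) If a wavelet $I$ and its descendants are neither first nor last before a section $c$, then $\Phi=g_I$ on the descendant of $I$ on $c$.

(b) Suppose that all wavelets $I_1,\dots,I_r$ of a wavefront survive on $c$, where $r\ge4$. Then the descendants of $I_1$ and $I_2$ on $c$, with their functions, are the same as in the evolution of $I_1\cup I_2\cup I_3$ alone. The symmetric statement holds at the top.

*Proof.* We use induction over the trapezoids.

(a) Suppose that $\Phi=g_I$ on the descendant $I'$ on a window. Let $q$ be a point of a descendant in the next trapezoid, with foot $y\in I'$, and let $\theta$ be the angle of $yq$. The point $y$ is interior to the window and minimizes $\Phi(y)+|yq|$ over the whole window. Hence $\Phi'_-(y)\le\sin\theta\le\Phi'_+(y)$. By (J) and the smoothness of $g_I$, this forces $\sin\theta$ to be the vertical derivative of $g_I$ at $y$. So $yq$ extends the segment from the foot of $y$ in $I$, and $g_I(q)=g_I(y)+|yq|=\Phi(q)$.

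(b) Suppose that on a window the first two wavelets agree in the two evolutions, and that the third wavelet of the whole evolution is a lower part of the third wavelet of the small one. In the next trapezoid, the first two functions $g_1,g_2$ agree. The third functions, $g_3$ for the whole evolution and $\tilde g_3$ for the small one, satisfy $\Phi\le\tilde g_3\le g_3$. Thus $\tilde g_3=g_3$ on the third wavelet of the whole evolution. Its lower joint is therefore a zero of $g_2-\tilde g_3$, and this zero is unique by Lemma 3. The hypothesis is preserved. ∎

**Lemma 5.** Consider a wavefront with $O(1)$ wavelets and $a$ arcs, and a sweep tree with $t$ trapezoids. The evolution, including all curves traced by the endpoints of arcs, can be computed in $O(a+t)$ time.

*Proof.* Keep the arcs of each wavelet in a finger search tree, and sweep each trapezoid. Inside a wavelet, the endpoints of arcs move along diverging rays, so only the first or the last arc of a wavelet can vanish. Hence the next event is found in $O(1)$ time by intersecting rays, hyperbolas and trapezoid edges. Every event deletes an arc.

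New arcs arise only at kinks on the entrance and at the endpoints of the entrance, windows and exits. So there are $O(a+t)$ arcs in all. Splitting a list into parts of sizes $a_1$ and $a_2$ takes $O(1+\log\min\{a_1,a_2\})$ amortized time. These costs sum to $O(a+t)$, as in the shortest path tree algorithm of [8]. ∎

We call an application of Lemma 5 a *run*.

### 4.3 Data structure

The wavelets $I_1,\dots,I_r$ of a wavefront are the leaves of a balanced tree that supports splitting and concatenation. The first two and the last two wavelets store their arcs explicitly.

Every other wavelet $I_i$ stores a *certificate*. To create it, we perform a run on $I_{i-1}\cup I_i\cup I_{i+1}$ in the empty half-plane to their right, up to an abscissa $x_{\max}$ beyond $P$. The certificate contains:

- the run;
- the abscissa $T_i$ at which the two joints of $I_i$ meet, or $T_i=x_{\max}$ if they do not;
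- the *guide*, a segment from a point of the descendant of $I_i$ at abscissa $T_i$ back to its foot.

The inner nodes of the tree store the minimum $T_i$ of their subtrees.

We keep a certificate as long as its three wavelets remain consecutive, unmodified, and neither first nor last. By Lemmas 3 and 4(a), during this period the two true joints of $I_i$ are the zeros that the run has traced. So the certificate describes $I_i$ exactly on the current section, even if the wavefront has since passed through several sweep trees. In particular, $I_i$ vanishes at $T_i$, and until then the guide meets the current section in a point of $I_i$.

To bound the sizes, we end every operation by cutting the first and last wavelets of each result, and any fused wavelet (Section 5.2), into wavelets of at most $L$ arcs. We cut inside arcs whose anchors lie strictly to the left, so (J) holds.

By Lemma 4(a), such a wavelet has at most $2L+1$ arcs while it is neither first nor last. Otherwise it gains $O(L)$ arcs in one sweep tree of size $O(L)$, and it is then cut again. Thus every wavelet has $O(L)$ arcs, and the cutting adds $O(1)$ joints per result. It takes $O(L)$ time to *unpack* a wavelet, that is, to list its current arcs. It also takes $O(L)$ time to create a certificate.

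## 5 Wavefront operations

We use five operations. All except Search consume their arguments.

- **Search:** evaluate a wavefront at a point.
- **Split:** cut a wavefront at a point.
- **Join:** concatenate two wavefronts that agree at the common endpoint of their segments.
- **Merge:** compute $\min\{F_1,F_2\}$ on a segment where $F_1-F_2$ is nondecreasing.
- **Propagate:** propagate a wavefront through a sweep tree with $O(L)$ trapezoids and $O(1)$ exits.

**Lemma 6.** Any sequence of $O(K)$ operations on $O(K)$ initial one-wavelet wavefronts, each with $O(L)$ arcs, takes $O(KL)$ time. The space is linear in $K$ plus the total size of the initial wavefronts and the sweep trees.

We show that each operation creates $O(1)$ joints and takes $O((1+D)L)$ time, where $D$ is the net number of joints that it destroys before creating these. This proves the time bound. It also shows that a wavefront has $O(K)$ wavelets, so an operation on its balanced tree takes $O(L)$ time. Discarding a wavefront may likewise take $O(L)$ time per wavelet.

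For the space bound, note that each trapezoid and each operation creates $O(1)$ arcs. At any time, an arc is stored only with its own wavelet and in the certificates of the two neighbors.

### 5.1 Search and Split operations

A guide or an explicit list gives a point of a wavelet in $O(1)$ time. Binary search on these points finds two consecutive wavelets, one of which contains the query point. We unpack both, so Search takes $O(L)$ time. Split performs a Search, cuts the wavelet and the tree, and unpacks $O(1)$ wavelets at the new ends.

### 5.2 Join operation

We concatenate the trees. If (J) fails at the common point, then the function is convex on the union of the two adjacent wavelets, and we *fuse* them into one. We then create $O(1)$ certificates. The time is $O(L)$.

### 5.3 Merge operation

Let $p$ be the highest point with $F_1\le F_2$, or the bottom of the segment if there is none. Scan the joints of $F_1$ downward from the top while $F_1>F_2$. Scan the joints of $F_2$ upward from the bottom while $F_1\le F_2$. Each test is a Search.

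The scans identify a wavelet of each wavefront that contains $p$. We unpack these two and find $p$. We then join the part of $F_1$ below $p$ to the part of $F_2$ above $p$. All scanned joints but two are destroyed, so the time is $O((1+D)L)$.

### 5.4 Propagate operation

We proceed in *rounds*. A round starts with wavelets $I_1,\dots,I_r$ on a section and handles the part of the tree behind that section. If $r\le6$, one run completes the round.

Otherwise, we perform one run on the three lowest wavelets and one on the three highest. Call a section *full* if all $r$ wavelets survive on it. At most one window of a trapezoid is full, so the full sections lie along one path of the tree. On them, Lemma 4(b) shows that the two runs describe $I_1,I_2,I_{r-1},I_r$, and the certificates describe the other wavelets. By continuity, these descriptions are also correct on the first section where a wavelet shrinks to a point.

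We can therefore walk along the path, in $O(L)$ time, to the first of the following stops:

1. a section on which one of $I_1,I_2,I_{r-1},I_r$ shrinks to a point, or whose abscissa is $\min_iT_i$;
2. a right side on which no window has both the lowest and the highest joint in its interior.

Every window or exit that the walk leaves aside lies within the first or the last wavelet. The two runs already give the result there.

At the stop, we delete the wavelets that have vanished and restore the data structure, in $O(L)$ time plus $O(L)$ per deletion. If the stop is inside a trapezoid, a new round starts there. If it is on a right side, we split the wavefront at the endpoints of the windows and exits. We deliver the parts on exits, start a round on each window, and discard the rest.

It remains to count the rounds. Each round starts $O(1)$ others, and a round without joints starts none. So consider the recursion tree of the rounds that have a joint. A round with at most one child in this tree destroys a joint or delivers one to an exit. There are $O(1+D)$ such rounds, because each exit is served once. Rounds with two or more children are fewer than the leaves. Hence there are $O(1+D)$ rounds, and the time is $O((1+D)L)$. This completes the proof of Lemma 6. ∎

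## 6 Distance computation

Sections 6.1–6.3 are carried out once for each of the four quadrants of Lemma 1. We rotate the plane so that the bisector of the quadrant points to the right. In this frame, every wall is monotone in both coordinates. A path is *flat* if it is the graph of a function of $x$ with slopes in $[-1,1]$.

### 6.1 Bars

We first ignore the polygon and place vertical segments, called *bars*, among the points of $V$. Bars and points of $V$ are *posts*. We write $\sigma\to\sigma'$ if a flat path in the plane leads from the post $\sigma$ to the post $\sigma'$ and meets no post in between.

**Lemma 7.** In $O(K\log K)$ time we can construct $O(K)$ bars, each cut into $O(1)$ *parts*, with the following properties.

(a) The distance between two parts of different bars, or between a part and a point of $V$, exceeds the sum of their lengths.

(b) Every post has $O(1)$ successors and $O(1)$ predecessors under $\to$.

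*Proof.* Let $B(p,r)$ denote a closed disk. For $p\notin V$, let $\rho(p)$ be the Euclidean distance from $p$ to $V$, and put $C(p)=V\cap B(p,4\rho(p))$. Call $p$ *quiet* if $\operatorname{diam}C(p)\le\rho(p)$, and *busy* otherwise.

If $p$ is quiet, then $C(p)\subseteq B(p,2\rho(p))$. The triangle inequality then gives
$$C(p)=C(p')\quad\text{for quiet } p,p' \text{ with } |pp'|\le\rho(p)/4.\tag{1}$$
So $C$ is constant along a path of quiet points. All points sufficiently close to $v\in V$ are quiet, with $C=\{v\}$.

*Centers.* A well-separated pair decomposition [3] yields, in $O(K\log K)$ time, $O(K)$ pairs $(a,a')$ from $V$ with the following property: any distinct $u,u'\in V$ have a pair with $|ua|,|u'a'|\le|uu'|/4$.

Fix a small constant $\varepsilon>0$. For each pair, put $r=|aa'|$ and take the grid of spacing $\varepsilon r$ with origin $a$. Its points $z\in B(a,13r)$ with $\rho(z)\ge r/13$ are *candidates*. We evaluate $\rho$ with the Euclidean Voronoi diagram of $V$.

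Give each candidate $z$ the square of side $\varepsilon\rho(z)$ centered at it. A greedy plane sweep selects a maximal family of disjoint squares. We call their midpoints *centers*. There are $O(K)$ centers, and they have three properties.

- **(Z1)** Every busy point $p$ has a center $z$ with $|pz|\le\rho(z)/200$.
- **(Z2)** For any $r$, a disk of radius $O(r)$ contains $O(1)$ centers with $\rho(z)=\Omega(r)$.
- **(Z3)** Every center $z$ has $a,a'\in V$ within distance $O(\rho(z))$ such that $|aa'|=\Omega(\rho(z))$.

The last two are immediate. For (Z1), choose $u,u'\in C(p)$ with $\rho(p)<|uu'|\le8\rho(p)$. Their pair satisfies $\rho(p)/2\le r\le12\rho(p)$ and $|pa|\le12r$. So the grid point nearest to $p$ is a candidate. Its square meets a selected one, whose center is at distance $O(\varepsilon)\rho(p)$ from $p$.

*Bars.* Let $D_z=B(z,\rho(z)/10)$. Two centers are *neighbors* if their disks intersect. Neighbors have comparable values of $\rho$, so by (Z2) each center has $O(1)$ of them. Reporting the intersections among the bounding squares of the disks finds all neighbors in $O(K\log K)$ time [17].

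The bar of $z$ has ordinates from $y(z)-\rho(z)/25$ to $y(z)+\rho(z)/25$. Its abscissa lies between $x(z)+\rho(z)/100$ and $x(z)+\rho(z)/50$. We choose the abscissas greedily so that those of neighbors differ by $\Omega(\rho(z))$.

The bar lies in $B(z,\rho(z)/20)$. Hence the bars of any two centers $z,z'$ are at distance $\Omega(\rho(z)+\rho(z'))$, and the bar of $z$ is at distance $\Omega(\rho(z))$ from $V$. Cutting each bar into a large constant number of equal parts gives (a).

The bars also have a blocking property. A flat path that starts in $B(z,\rho(z)/200)$ stays in $D_z$ until it ends or meets the bar of $z$. Indeed, up to the abscissa of the bar, its ordinate differs from $y(z)$ by at most $0.03\rho(z)$.

*Degrees.* Say that the bar of $z$ *touches* a set $C$ if $D_z$ contains a quiet point $p$ with $C(p)=C$. A point $v\in V$ touches $\{v\}$. By (1), a post touches at most one set.

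Conversely, a set $C$ is touched by $O(1)$ posts. Let $\delta$ be its diameter and $\Delta$ its distance from $V\setminus C$. If the bar of $z$ touches $C$, then $C$ lies within distance $O(\rho(z))$ of $z$, and we have $\delta=O(\rho(z))$ and $\Delta=\Omega(\rho(z))$. Take $a,a'$ from (Z3). If both are in $C$, then $\rho(z)=\Theta(\delta)$. Otherwise $\rho(z)=\Theta(\Delta)$. In either case (Z2) leaves $O(1)$ choices for $z$.

Form a graph $H$ on the posts by connecting the bars of neighbors, and connecting posts that touch the same set. It has bounded degree. We claim that $\sigma\to\sigma'$ implies distance at most two in $H$, which proves (b).

Let $\gamma$ be a path witnessing $\sigma\to\sigma'$. If $\gamma$ has no busy point, then $\sigma$ and $\sigma'$ touch the same set. Otherwise, let $p_0$ be the first point in the closure of its busy points. Apply (Z1) to a busy point of $\gamma$ sufficiently close to $p_0$. This gives a center $z$ with $p_0$ in the interior of $D_z$.

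By the blocking property, $\sigma'$ meets $D_z$, so it is the bar of $z$ or of a neighbor. If $\gamma$ starts at $p_0$, the same holds for $\sigma$. If not, $\gamma$ is quiet before $p_0$, so $\sigma$ and the bar of $z$ touch the same set. ∎

### 6.2 Gates

A *fragment* is a component of the intersection of $M$ with a part of a bar. There may be quadratically many fragments, so we keep only some of them.

Cut $M$ by vertical cross-sections through the points of $V$ and through the endpoints of parts that lie in $M$. This gives $O(K)$ faces, each between two walls. We keep every fragment that contains an endpoint of its part. Each other fragment crosses one face from bottom to top, and in each face we keep the leftmost and the rightmost of these.

The kept fragments and the points of $V$ are the $O(K)$ *gates*. A *hop* is a left-to-right path in $M$ from one gate to another that meets no gate in between.

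The gates can be found in $O(n+K\log K)$ time. Sweep from left to right, keeping the faces on the sweep line in a balanced tree and flagging those not yet crossed by a bar. At each bar, locate the endpoints of its parts, and report and unflag the flagged faces that it crosses. Repeat from right to left. As in [10], each wall has a pointer that advances only when the wall is used in a comparison. The comparisons then take constant time each, plus $O(n+K)$ in total.

**Lemma 8.** Every gate is connected to $O(1)$ other gates by flat hops, in either direction.

*Proof.* A hop that meets a discarded fragment runs from the leftmost to the rightmost crossing fragment of one face. So it suffices to prove the statement with all fragments kept. We treat successors; predecessors are symmetric.

Let $f$ be a fragment or a point of $V$, lying on the post $\sigma$. By Lemma 7(b), the flat hops from $f$ end on $O(1)$ posts. Fix a bar $\sigma'$, and suppose that they reach $t$ components of $\sigma'\cap M$. Each component consists of $O(1)$ fragments, so it is enough to show $t=O(1)$.

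Choose one flat hop to each component. After sorting their ordinates at every abscissa, we may assume $\gamma_1\le\dots\le\gamma_t$. Between the ends of $\gamma_i$ and $\gamma_{i+1}$, a wall crosses $\sigma'$. Follow this wall to the left. It has the exterior of $M$ on one side, so it can cross neither path, nor can it cross $f$. Its left endpoint $v\in V$ therefore equals $f$ or lies strictly between the two paths. The first case occurs for $O(1)$ indices $i$.

In the second case, take a leftmost post strictly between the two paths, and a point $u$ on it. The path
$$x\mapsto\operatorname{median}\{\gamma_i(x),\,y(u),\,\gamma_{i+1}(x)\}$$
is flat and reaches $u$ without meeting another post. So this post is a successor of $\sigma$. Different indices give different posts, and Lemma 7(b) gives $t=O(1)$. ∎

### 6.3 Sweep trees

**Lemma 9.** After $O(n+K\log K)$ preprocessing, we can build for any gate $f$, in $O(L)$ time, $O(1)$ sweep trees in $M$ with entrance $f$. They have $O(L)$ trapezoids and $O(1)$ exits, each of which is a whole gate. Moreover:

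(a) Every flat hop from $f$ runs from the entrance to an exit in one of these trees.

(b) If each gate is given a wavefront and these are propagated, then any two wavefronts arriving at the same gate differ by a monotone function.

(c) All the trees together have size $O(n+K)$, and each gate is an exit $O(1)$ times.

*Proof.* Let $M^\circ$ be $M$ slit along the gates, where a point of $V$ is a puncture. From every endpoint of a gate, draw horizontal segments in $M$ to the left and to the right, up to the next wall or gate. Call them *rungs*. A sweep as in Section 6.2 constructs them. They cut $M^\circ$ into $O(K)$ faces. Each face has $O(L)$ edges, is incident to $O(1)$ gates, and is adjacent across rungs to $O(1)$ faces.

Suppose that the interior of a flat hop from $f$ to $e$ meets a rung drawn from a gate $g$. Part of the hop and part of the rung then form a flat hop from $f$ to $g$, or from $g$ to $e$. By Lemma 8, the hop meets $O(1)$ rungs. Likewise, $O(1)$ rungs end on any gate.

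Let $N_f\subseteq M^\circ$ be the union of the faces within a sufficiently large constant number of adjacency steps from those incident to $f$. Then $N_f$ contains every flat hop from $f$, together with all faces along the left side of the gate where it ends.

The boundary of $N_f$ consists of $O(1)$ monotone chains, so we can decompose $N_f$ into trapezoids in $O(L)$ time. Unfold all left-to-right sequences of trapezoids that start at $f$. They branch at $O(1)$ places, so we obtain $O(1)$ trees of size $O(L)$. The exits are the gates contained in right sides of trapezoids. This gives (a). Each face belongs to $O(1)$ regions $N_f$, which gives (c).

For (b), we may assume that the gate $e$ is not a point. Consider the vertical decomposition of all of $M^\circ$, which we do not compute. A *channel* is a left-to-right sequence of its trapezoids from one gate to another. The branch of a sweep tree leading to an exit lies in one channel.

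A shortest path in this branch bends only around points of walls or gates, since the rest of the boundary of $N_f$ consists of whole rungs. These points constrain the channel on the same side. The path is thus locally shortest in the channel, and hence shortest in it. So a wavefront arriving at $e$ equals the one obtained by propagation through the entire channel.

Two different channels to $e$ have a maximal common final sequence of trapezoids. They enter it through interior-disjoint segments of its left side. Let $F_1$ arrive through the lower segment and $F_2$ through the upper one. Take $q$ below $q'$ on $e$. The minimizing paths for $F_1(q')$ and $F_2(q)$ intersect within the common sequence. Exchanging their tails gives
$$F_1(q)+F_2(q')\le F_1(q')+F_2(q),$$
so $F_1-F_2$ is nondecreasing. ∎

### 6.4 Processing the gates

The gates of all four frames share one priority queue, in which each point of $V$ appears once. The key of a gate is the least value at its lower endpoint among the wavefronts it has received, or $\infty$ if there are none. Initially each site $s$ receives the number $w(s)$. While a finite key remains, we extract a gate with the least key and *process* it as follows.

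1. Merge the wavefronts it has received. To do so, sort them by decreasing $F(\text{top})-F(\text{bottom})$ and merge them in this order. By Lemma 9(b), each Merge meets its precondition.
2. Propagate the result through the sweep trees of the gate. A fragment has one tree. For a point of $V$, use the trees of all four frames, and also send its value, increased by the link length, across each incident link.
3. Discard whatever arrives at a gate that has already been processed.

**Theorem 10.** This procedure computes $d(v)$ for all marked nodes $v$ in $O(KL)$ time and $O(n+m)$ space.

*Proof.* Each gate is processed at most once, with $O(1)$ operations. So the bounds follow from Lemmas 6, 7 and 9.

Every value produced is the weighted length of a path in $P$, and is therefore at least $d$. Consider the optimal path to a marked node. By Lemma 1, it splits into links and flat hops, each hop in its own frame. Let $e_0,\dots,e_t$ be the successive gates, met at the points $p_0,\dots,p_t$. Put
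$$a_j=d(p_j)-|e_j|,\qquad b_j=d(p_j)+|e_j|.$$
Lemma 7(a) gives $b_{j-1}<a_j$. Since $d$ is 1-Lipschitz on $e_j$, the key of $e_j$ is always at least $a_j$. The key is at most $b_j$ once $e_j$ has received a wavefront with value $d(p_j)$ at $p_j$.

Suppose that $e_j$ has received such a wavefront and that none of $e_j,\dots,e_t$ has been processed. This holds initially for $j=0$. Then the key of $e_j$ is smaller than the keys of $e_{j+1},\dots,e_t$, so $e_j$ is processed before them. By Lemma 9(a), or by the link, it passes the value $d(p_{j+1})$ to the point $p_{j+1}$ of $e_{j+1}$. By induction, $e_t$ is processed with the correct value. ∎

## 7 Subdivision construction

We return to the original frame. We now also mark the turns inside twisted rooms, and we call them *minor*. An optimal path to a minor turn passes through an end turn and then follows the link. So the distances of all minor turns can be read off in linear total time.

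From now on, rooms are taken with respect to all marks, so every spine is monotone. A door is a *left door* if its room is attached on its right, and a *right door* otherwise. A two-door room has one of each.

### 7.1 Construction of $\mathcal{SD}^+$ and $\mathcal{SD}^-$

We define a function $d^+$ from left to right. For a point $y$ on the chord of a marked node $v$, let
$$F^+_v(y)=\min\{\,d(v)+|vy|,\ \text{the value of } d^+ \text{ at } y \text{ in the room to the left of } y\,\}.$$
In a room whose left door lies on this chord, $d^+(q)$ is the minimum, over points $y$ of the door, of $F_v^+(y)$ plus the distance from $y$ to $q$ in the room. In a room without a left door, $d^+=\infty$. On the chord itself we write $d^+$ for $F_v^+$.

The points of the chord where $F^+_v(y)=d(v)+|vy|$ form a segment containing $v$, called a *border*. The function $d^+$ can be discontinuous only along borders. We define $d^-$ and its borders symmetrically, from right to left.

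**Lemma 11.** $d=\min\{d^+,d^-\}$.

*Proof.* The finite values of $d^+$ and $d^-$ are weighted lengths of paths, so both are at least $d$. Take an optimal path to $q$, and let $v$ be its last marked node. After $v$, by (F3), the path runs from one door to the other in every room except the last. Hence it crosses all later marked chords in the same direction. Induction over these chords gives $d^+(q)\le d(q)$ or $d^-(q)\le d(q)$. ∎

Let $\mathcal{SD}^+$ be the subdivision of $\{d^+<\infty\}$ by the borders and by the anchors of the paths that attain $d^+$. Define $\mathcal{SD}^-$ likewise.

**Theorem 12.** $\mathcal{SD}^+$ and $\mathcal{SD}^-$ have size $O(n+m)$. They can be constructed in $O(KL)$ time and $O(n+m)$ space.

*Proof.* We treat $\mathcal{SD}^+$. Process the marked nodes in a topological order of the rooms from left to right.

At a node $v$, split the incoming wavefronts at $v$. Above $v$ and below $v$, merge them with the function $d(v)+|vy|$. The difference is monotone because wavefronts are 1-Lipschitz. If one door on the right spans both parts, join them.

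In a room, the trapezoids reachable from the left door by left-to-right paths form a sweep tree. Its only exit is the right door, if there is one. We propagate the wavefront through this tree. Every remaining branch of the room is attached at a vertex $u$ through which all paths from the left door into the branch must pass. There we construct the shortest path map of $u$ in linear time [8].

For the $O(K)$ nodes that are not minor, Lemma 6 bounds the total time by $O(KL)$. Minor nodes need only Lemma 5. A room between two consecutive turns has a one-door room behind its left door, so its wavefront is the single wavelet $d(v)+|vy|$. The one-door room behind a minor turn receives $O(1)$ wavelets, with a number of arcs linear in the sizes of the two adjacent rooms. So each formerly twisted room is handled in time linear in its size.

It remains to record the subdivision. Its edges are the borders, the curves traced by endpoints of arcs, and the edges of the shortest path maps. An endpoint inside a wavelet traces a ray. We record the ray when it is born and close it when it is absorbed.

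A joint traces portions of curves computed by runs, either in a round or in a certificate. Whenever a run is abandoned, we copy the portion that has actually been traversed and is not yet recorded. This portion also identifies the rays that it absorbs. Wavelets that are discarded at a border or at the polygon boundary are unpacked and recorded there. These steps cost no more than the runs and deletions themselves.

Each vertex of the result is the birth or death of an arc, or a vertex of a shortest path map. So the size is $O(n+m)$. Finally, we erase the rays that have the same anchor on both sides. ∎

### 7.2 Merging the subdivisions

Every face of $\mathcal{SD}^\pm$ is swept by segments from its anchor, along which $d^\pm$ grows at unit rate. Draw a *spoke* from the anchor to each vertex of the face. This cuts the faces into $O(n+m)$ *sectors*, each bounded by two spokes and one further edge. A spoke that is not on a border contains no vertex in its interior, except possibly one input point that it touches. So we can step across it to the adjacent sector in $O(1)$ time.

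For a marked node $v$, the intersection of its two borders is the set of chord points with $d(y)=d(v)+|vy|$, by Lemma 11. Slit $P$ along these segments to obtain $P'$, and let
$$\Gamma=\{q\in\operatorname{int}P' : d^+(q)=d^-(q)\}.$$
At a border point in the interior of $P'$, the corresponding function exceeds $d$ on both sides. Hence $\Gamma$ avoids the borders, and the sign of $d^+-d^-$ is constant on each component of $\operatorname{int}P'\setminus\Gamma$.

A point $q\in\Gamma$ has two different optimal paths, since they come through different doors or from different sides of a marked chord. By (F2), no optimal path crosses $\Gamma$. In particular:

$(\ast)$ A segment along which $d^+$ or $d^-$ grows at unit rate contains at most one point of $\Gamma$ apart from its starting point.

Indeed, an optimal path to a second such point could follow the segment through the first.

**Lemma 13.** $\Gamma$ is a union of disjoint simple curves whose ends lie on the boundary of $P'$.

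*Proof.* Near a point $q\in\Gamma$, the functions $d^+$ and $d^-$ are minima of $C^1$ functions, one for each optimal path to $q$. There are at most three of these functions, and by (F1) their gradients are distinct unit vectors. So $\Gamma$ is a simple curve through $q$ locally. It remains to exclude a closed component $\gamma$.

In a one-door room, one of the two functions is infinite, so $\gamma$ does not enter it. A branch hanging off a spine is separated from the spine by a vertical segment starting at a vertex $u$. From one of the two doors, this segment can be reached only through $u$. So $d^+$ or $d^-$ grows at unit rate along it, and by $(\ast)$ the curve $\gamma$ meets it at most once. If $\gamma$ entered the branch, it would therefore lie in the branch and enclose a disk without sites. No optimal path could reach the inside of that disk, which is impossible.

Thus $\gamma$ lies in the spines. There, paths attaining $d^+$ arrive with nonnegative $x$-direction, and paths attaining $d^-$ arrive with nonpositive $x$-direction. They cannot both be vertical, since they would then have the same anchor, contrary to (F1). So $d^+-d^-$ is strictly increasing in $x$ near every point of $\gamma$. Locally, $\gamma$ then meets each horizontal line at most once. This fails at its topmost point. ∎

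**Theorem 14.** $\mathcal{SD}^+$ and $\mathcal{SD}^-$ can be merged into $\mathrm{Vor}^*_P(S)$ in $O(n+m)$ time.

*Proof.* The slits lie on borders of both subdivisions. So we can walk along the boundary of $P'$ in both subdivisions simultaneously and compare $d^+$ with $d^-$. This takes linear time. By Lemma 13, it finds the ends of all components of $\Gamma$, together with the sectors containing them.

Trace each component from one end, maintaining its current sector in each subdivision. Within a pair of sectors, $\Gamma$ follows a hyperbola or a line, so the next change of sector is found in $O(1)$ time.

By $(\ast)$, $\Gamma$ meets each spoke at most once. It meets any other interior edge only at a point with three optimal paths. Such a point is a vertex of $\mathrm{Vor}^*_P(S)$. So the tracing has $O(n+m)$ steps.

Cut both subdivisions along $\Gamma$ and the slits. In each resulting region, keep the subdivision of the smaller function; a graph search from $\Gamma$ and the boundary identifies these parts. Glue them together, and erase the edges that have the same anchor on both sides. By Lemma 11, the result is $\mathrm{Vor}^*_P(S)$. ∎

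Theorems 10, 12 and 14, together with the bound on $KL$ in Section 2.1, prove Theorem 2.
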